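\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dashint{\operatorname{\,\,\text{\bf--}\kern-.98em\intop\nolimits\!\!}}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bM{\mathbb{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\sff{\mathsf{f}}
\newcommand\sfF{\mathsf{F}}

\begin{document}

\title[Optimal Morrey exponents for SPDEs]
{Optimal Morrey exponents in $L_p$-estimates for SPDEs with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

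\begin{abstract}
We prove $L_p$-estimates, $1<p<\infty$, for divergence form SPDEs whose leading coefficients are only measurable and whose lower-order coefficients are small in scale-invariant Morrey classes in $(t,x)$. In dimensions $d\geq2$ we find all Morrey exponents for which the estimate holds: the exponent of the drift must be at least $2$, and the other three exponents must be greater than $2$. The endpoint case goes beyond form-bounded drifts and appears to be new for deterministic equations as well.
\end{abstract}

\maketitle

\section{Introduction}

The $L_p$-norm of a solution of a second-order SPDE is usually estimated by It\^o's formula and integration by parts. Krylov \cite{Kr22} showed that this works if, at every instant, the lower-order coefficients are small in a scale-invariant Morrey class in $x$ with exponent $r$, where $2\leq p<r\leq d$. Gy\"ongy and Krylov \cite{GK} then proved solvability and $L_p$-estimates for equations of this kind. For the stochastic transport equation with form-bounded drift see \cite{KSS}.

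The argument of \cite{Kr22} rests on the form-boundedness of the coefficients at each fixed time. This property is lost if the Morrey condition is imposed in $(t,x)$, and it is also lost if $r=2$. The first difficulty was recently overcome in \cite{Kr26} for deterministic equations without zeroth-order term, with $r>2$ and with $p$ equal to $2$ or to certain larger even integers. When the leading part is the Laplacian, Kinzebulatov \cite{Ki} obtains estimates of a different kind for drifts with any $r>1$.

We remove both difficulties, for SPDEs and for all $p\in(1,\infty)$, and we show that the resulting exponents cannot be lowered.

Let $d,d_1\geq1$, let $(\Omega,\cF,(\cF_t),P)$ satisfy the usual conditions and carry a $d_1$-dimensional Wiener process $w_t$, and let $\tau$ be a bounded stopping time. In $\bR^d$, for $t\leq\tau$, consider
\begin{multline}\label{eq}
du=\big(D_i(a^{ij}D_ju+\beta^iu+\sff^i)+b^iD_iu+cu+f\big)\,dt\\
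+(\sigma^{ik}D_iu+\nu^ku+g^k)\,dw^k_t
\end{multline}
with $\cF_0$-measurable initial value $u_0$. The coefficients and free terms are real and predictable, jointly with $x$. Repeated indices are summed and $L_p=L_p(\bR^d)$. Put
$$
V=|b|+|\beta|+c_+^{1/2}+|\nu|,\qquad \sfF=|\sff|+|f|+|g|.
$$
Fix $p\in(1,\infty)$, $\delta\in(0,1]$, and $R_0\in(0,\infty)$.

\begin{assumption}\label{as1}
For all $\xi\in\bR^d$ and all values of the arguments,
$$
|a\xi|\leq\delta^{-1}|\xi|,\qquad (2a^{ij}-\sigma^{ik}\sigma^{jk})\xi^i\xi^j\geq\delta|\xi|^2 .
$$
\end{assumption}

\begin{assumption}\label{as2}
We have $\sff=g=0$ if $p<2$, and
$$
\cD_p:=E\|u_0\|_{L_p}^p+E\int_0^\tau\|\sfF_t\|^p_{L_p}\,dt<\infty .
$$
\end{assumption}

Scaling shows that the restriction for $p<2$ is needed already for the heat equation.

\begin{definition}
A predictable $u$ is a \emph{solution} if, almost surely, $u,Du$, and $(|\beta|+|c|^{1/2}+|\nu|)u$ are square integrable over bounded subsets of $(0,\tau)\times\bR^d$, and the integral form of \eqref{eq} holds for all $t\leq\tau$ in the sense of distributions. It has \emph{finite $p$-energy} if, almost surely, it is continuous in $L_p$ and
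$$
\int_0^\tau\!\!\int_{\bR^d}\big(|u|^{p-2}|Du|^2+V^2|u|^p\big)\,dxdt<\infty .
$$
Here and below $|u|^{p-2}:=0$ where $u=0$.
\end{definition}

For $r\geq1$ and a function $h$, extended by zero for $t\notin(0,\tau]$, set
$$
[h]_r=\sup_{\rho\leq R_0}\sup_{C}\rho\Big(\dashint_C|h|^r\,dxdt\Big)^{1/r},
$$
where $C$ runs over the cylinders $(t,t+\rho^2)\times B_\rho(x)$ and the crossed integral is the mean value. The norm used in \cite{Kr22} is the larger quantity
$$
\{h\}_r=\sup_{\rho\leq R_0}\sup_{t,x}\rho\Big(\dashint_{B_\rho(x)}|h_t|^r\,dy\Big)^{1/r}.
$$
Bounds on these norms are always meant to hold for every $\omega$.

\begin{definition}
A function $h$ is \emph{$r$-admissible} if $|h_t(x)|\leq h^M_t(x)+\bar h_t$ with predictable $h^M,\bar h\geq0$ such that $[h^M]_r\leq\hat h$ for a constant $\hat h$ and $\int_0^\tau\bar h_t^2\,dt<\infty$ (a.s.).
\end{definition}

\begin{theorem}\label{thA}
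Let $r>2$. There is $\kappa=\kappa(d,\delta,p,r)>0$ such that, if $V$ is $r$-admissible and $\hat V\leq\kappa$, then every solution with finite $p$-energy satisfies
\begin{multline}\label{main}
E\sup_{t\leq\tau}e^{-\Phi_t}\|u_t\|^p_{L_p}
+E\int_0^\tau e^{-\Phi_t}\int_{\bR^d}|u_t|^{p-2}|Du_t|^2\,dxdt\\
\leq NE\|u_0\|^p_{L_p}+NE\int_0^\tau e^{-\Phi_t}\|\sfF_t\|^p_{L_p}\,dt,
\end{multline}
where $\Phi_t=N_1\int_0^t(R_0^{-2}+\bar V_s^2)\,ds$ and $N,N_1$ depend only on $d,\delta,p,r,R_0$.
\end{theorem}

The proof is in Section \ref{secA}. The solutions treated in \cite{Kr22} have finite $p$-energy. Thus Theorem \ref{thA} contains the supremum estimate of the first main theorem there, and also its bound on $D|u|^{p/2}$, although with a factor $N$ in front of the initial value.

The central result of the paper lowers the exponent of $b$ to $2$. Put
$$
m=|\beta|+|c|^{1/2}+|\nu|.
$$

\begin{theorem}\label{thB}
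Let $r>2$ and $\bar q>2$. If $p\leq2$, assume that $\sff=g=0$ and that $f$ is (a.s.) square integrable. There is $\kappa=\kappa(d,\delta,p,\bar q,r)>0$ such that, if $b$ is $2$-admissible and
$$
\hat b+[m]_r\leq\kappa,
$$
then \eqref{main} holds for every solution with
\begin{equation}\label{class}
\sup_{t\leq\tau}\|u_t\|_{L_{\bar q}}+\int_0^\tau\!\!\int_{\bR^d}(|Du|+m|u|)^{\bar q}\,dxdt<\infty\quad\text{(a.s.)}.
\end{equation}
Here $\bar b$ replaces $\bar V$ in $\Phi$, and $N,N_1$ depend only on $d,\delta,p,\bar q,r,R_0$.
\end{theorem}

This is proved in Section \ref{secB}, where Lemma \ref{meyers} also gives an existence result. Both theorems imply uniqueness in their classes.

\begin{remark}
The condition on $b^M$ only says that its square has integral at most $N\kappa^2\rho^d$ over cylinders of radius $\rho\leq R_0$. For small $R_0$ it holds for every drift with a small form bound. It also holds for every $b_t(x^1,x^2)$ with small $\sup_t\|b_t\|_{L_2(\bR^2)}$, and such drifts need not be form-bounded.
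\end{remark}

To state the optimality result take $\tau=R_0=1$. Call $(r_b,r_\beta,r_c,r_\nu)\in[1,\infty)^4$ \emph{good for $\delta$} if there are $\kappa>0$ and $N$ with the following property. Whenever Assumption \ref{as1} holds, $b,\beta,c,\nu$ are bounded, $\sff=g=0$, $\cD_2+\cD_p<\infty$, and
\begin{equation}\label{good}
[b]_{r_b}+[\beta]_{r_\beta}+[\,|c|^{1/2}]_{r_c}+[\nu]_{r_\nu}\leq\kappa,
\end{equation}
the usual $L_2$-solution satisfies \eqref{main} with $\Phi=0$.

\begin{theorem}\label{thC}
Let $d,d_1\geq2$ and $p\in(1,\infty)$.

(i) For any $\delta\leq1/2$, a quadruple is good for $\delta$ if and only if
\begin{equation}\label{range}
r_b\geq2,\qquad r_\beta>2,\qquad r_c>2,\qquad r_\nu>2 .
\end{equation}

(ii) If $[\,\cdot\,]$ is replaced by $\{\,\cdot\,\}$ in \eqref{good}, then a quadruple is good for every $\delta$ if and only if \eqref{range} holds.

(iii) For $p=r_b=2$ the estimate fails, with either norm, if $\sff\ne0$ is allowed.
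\end{theorem}

The proof is in Section \ref{secC}. For the norms $\{\,\cdot\,\}$ and one fixed $\delta$ we do not determine the least possible $r_b$.

\begin{remark}
Several ingredients are borrowed. The use of the parabolic Adams inequality for $L_p$-estimates comes from \cite{Ki,Kr26}. Section \ref{secA} uses Maz'ya's truncation method \cite{Ma}. Lemma \ref{meyers} follows Meyers \cite{Me}, whose estimate has stochastic versions in \cite{Ag,BV}. Carleson conditions on drifts are familiar in boundary-value problems \cite{HL}. Our counterexamples adapt the logarithmic examples for planar $L_2$-drifts \cite{Fi}, Riesz products as used in \cite{FKP}, and the radial map of \cite{Me}.
\end{remark}

\section{Auxiliary results}

Unless stated otherwise, $R_0=1$ and $\tau\leq1$. Put $S=(0,1]\times\bR^d$ and $\bL_q=L_q(\Omega\times S)$. Constants $N$ depend only on $d$, $\delta$, and the exponents. Write \eqref{eq} as $du=(D_iF^i+h)\,dt+G^k\,dw^k$, where
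$$
F=aDu+\beta u+\sff,\quad h=b\cdot Du+cu+f,\quad G=\sigma^*Du+\nu u+g.
$$
If $\phi\in C^2(\bR)$ has bounded first and second derivatives, then mollifying in $x$, applying It\^o's formula, and passing to the limit gives, in the sense of distributions,
\begin{equation}\label{chain}
d\phi(u)=\big(D_i(\phi'F^i)+\phi'h+\phi''(|G|^2/2-F\cdot Du)\big)\,dt+\phi'G^k\,dw^k.
\end{equation}
By Assumption \ref{as1},
\begin{equation}\label{coer}
|G|^2/2-F\cdot Du\leq-\tfrac{\delta}{4}|Du|^2+N\big((|\beta|+|\nu|)^2u^2+|\sff|^2+|g|^2\big).
\end{equation}
Let $\cE_p(u)$ denote the left side of \eqref{main} with $\Phi=0$.

\begin{lemma}\label{energy}
Any solution with finite $p$-energy satisfies
$$
\cE_p(u)\leq N\cD_p+NE\int_SV^2|u|^p .
$$
\end{lemma}

Proof. Use \eqref{chain} with even $\phi_n$ such that $\phi_n(0)=0$ and the $\phi_n''\geq0$ have compact support and increase to $p(p-1)|y|^{p-2}I_{y\neq0}$. Drop the term $-c_-u\phi_n'(u)\leq0$, test with cutoffs tending to $1$, and let $n\to\infty$. Dominated convergence and \eqref{coer} give
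\begin{multline*}
\|u_t\|^p_{L_p}+N^{-1}\int_0^t\!\!\int|u|^{p-2}|Du|^2\leq\|u_0\|^p_{L_p}+M_t\\
+N\int_0^t\!\!\int|u|^{p-2}\big(V^2u^2+|\sff|^2+|g|^2+|uf|\big),
\end{multline*}
where $M$ is a local martingale with
$$
\langle M\rangle_\tau\leq N\sup_t\|u_t\|_{L_p}^p\int_0^\tau\!\!\int|u|^{p-2}|G|^2 .
$$
After localization, take expectations to bound the gradient term and then use Davis's inequality to bound the supremum. By Young's inequality the free terms contribute at most $\varepsilon\cE_p(u)+N(\varepsilon)\cD_p$. \qed

\begin{remark}\label{reduce}
For Theorems \ref{thA} and \ref{thB} it suffices to prove
\begin{equation}\label{unit}
\cE_p(u)\leq N\cD_p
\end{equation}
when $R_0=1$ and $\int_0^\tau\lambda_t\,dt\leq\kappa^2\leq1$, where $\lambda=1+\bar V^2$ or $\lambda=1+\bar b^2$, respectively.

Indeed, a parabolic dilation makes $R_0=1$. Let $\tau_n$ be the minimum of $\tau$ and the first time when $\int_0^t\lambda_s\,ds=n\kappa^2$. Let $X_n$ be the quantity $\cE_p$ for $uI_{\tau_n<\tau}$ on $[\tau_n,\tau_{n+1}]$, and $X_{-1}=E\|u_0\|_{L_p}^p$. Then \eqref{unit} gives
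$$
X_n\leq NX_{n-1}+NE\int_{\tau_n}^{\tau_{n+1}}\|\sfF_t\|_{L_p}^p\,dt .
$$
Choose $N_1$ with $Ne^{-N_1\kappa^2}\leq1/2$, multiply by $e^{-N_1\kappa^2n}$, and sum over $n$.
\end{remark}

Set $\gamma=2\delta^{-3}$, $T_t=e^{\gamma t\Delta}$, and, for functions on $S$,
$$
\cG h(t)=\int_0^tT_{t-s}h_s\,ds,\qquad Kh(t)=\int_0^t(t-s)^{-1/2}T_{2(t-s)}h_s\,ds .
$$
Since $|T_t\psi|+\sqrt t\,|DT_t\psi|\leq NT_{2t}|\psi|$, we have
\begin{equation}\label{GK}
|D\cG h|\leq NK|h|,\qquad|\cG h|\leq NKK|h| .
\end{equation}
For $j\geq0$ divide $S$ into dyadic cells of duration $4^{-j}$ and side $2^{-j}$. Let $A_j$ be the averaging over these cells, and put
$$
\cR=\sum_{j\geq0}2^{-j}A_j .
$$
With $|z|=\sqrt t+|x|$, the kernel of $K$ is at most $N|z|^{-d-1}e^{-|z|}$. The mean of $|h|$ over a parabolic ball of radius $\geq2^{-j}$ about a point is at most $NA_j\bM h$ at that point, where $\bM$ is the parabolic maximal operator. Splitting the kernel into dyadic shells, we get
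\begin{equation}\label{KR}
K|h|+K^*|h|\leq N\cR\bM h .
\end{equation}

Parts (i) and (ii) of the next lemma are a local form of the parabolic Adams inequality; see \cite{Kr26}. All norms in it are over $S$.

\begin{lemma}\label{adams}
Let $W,h\geq0$, $1<q<\infty$, and $q'=q/(q-1)$.

(i) If $q<r$, then $\|W\cR h\|_q+\|WKh\|_q\leq N[W]_r\|h\|_q$.

(ii) If $q'<r$, then $\|K(Wh)\|_q\leq N[W]_r\|h\|_q$.

(iii) If $q>2$, then $\int_SW^2(\cR h)^q\leq N[W]_2^2\|h\|_q^q$.
\end{lemma}

Proof. Let $\Gamma\subset S$ and $y\in(0,1)$. Let $\ell_y(z)$ be the side of the largest cell containing $z$ in which $\Gamma$ has density $>y$, and $\ell_y(z)=0$ if there is none. Then $\cR I_\Gamma\leq2\int_0^1\ell_y\,dy$. The largest cells are disjoint and have total volume at most $|\Gamma|/y$. Hence for $1<s\leq r$
$$
\|W\ell_y\|_s^s\leq N[W]_r^s|\Gamma|/y,\qquad\|W\cR I_\Gamma\|_s\leq N[W]_r|\Gamma|^{1/s}.
$$
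Marcinkiewicz interpolation for operators of restricted type gives the bound for $\cR$ in (i). By \eqref{KR} the same bound holds for $K$ and $K^*$, and (ii) follows by duality. Finally,
$$
\int_SW^2(2^{-j}A_jh)^q\leq N2^{-j(q-2)}[W]_2^2\|h\|_q^q,
$$
so (iii) follows from Minkowski's inequality. \qed

The next lemma makes these bounds available, path by path, for stochastic convolutions.

\begin{lemma}\label{major}
Let $2\leq q\leq2+2/d$, let $F,G$ be any predictable functions, and let
$$
v_t=T_tv_0+D_i\cG F^i(t)+\int_0^tT_{t-s}G^k_s\,dw^k_s .
$$
Then $|v|\leq\cR\Lambda$ a.e. for some $\Lambda\geq0$ with
$$
\|\Lambda\|_{\bL_q}^q\leq N\big(E\|v_0\|^q_{W^1_2}+\|F\|^q_{\bL_q}+\|G\|^q_{\bL_q}\big),
$$
provided the right side is finite.
\end{lemma}

Proof. By \eqref{GK} and \eqref{KR} we may assume $F=0$. Let $\Delta_j$, $j\geq0$, be a smooth inhomogeneous Littlewood--Paley decomposition in $x$. On each cell of side $\ell=2^{-j}$, let $\Lambda_j$ equal the supremum of $2^j|\Delta_jv|$ over that cell. Then $|v|\leq\sum_j2^{-j}\Lambda_j\leq\cR\Lambda$ with $\Lambda=\sup_j\Lambda_j$.

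Fix $j$ and a time interval $(\theta-\ell^2,\theta]$ of the $j$th partition. Put
$$
Y_t=T_\theta\Delta_jv_0+\int_0^tT_{\theta-s}\Delta_jG^k_s\,dw^k_s .
$$
For $t$ in this interval, $\Delta_jv_t$ is obtained from $Y_t$ by the Fourier multiplier $\chi(\ell\xi)e^{\gamma(\theta-t)|\xi|^2}$ with a fixed $\chi\in C_0^\infty$. Its kernel is bounded by $N\ell^{-d}(1+|x|/\ell)^{-d-1}$, uniformly in $t$. Therefore
$$
\int_{\theta-\ell^2}^\theta\int\Lambda_j^q\leq N\ell^{2-q}\int\sup_{t\leq\theta}|Y_t(x)|^q\,dx .
$$
For $t\leq1$ we have $\|T_t\Delta_j\psi\|_{L_q}\leq Ne^{-t/(N\ell^2)}\|\Delta_j\psi\|_{L_q}$. By the Burkholder--Davis--Gundy, Minkowski, and H\"older inequalities, the expectation of the right side above is at most
$$
N\ell^{2-q}e^{-\theta/(N\ell^2)}E\|\Delta_jv_0\|_{L_q}^q
+NE\int_0^\theta e^{-(\theta-s)/(N\ell^2)}\|\Delta_jG_s\|^q_{L_q}\,ds .
$$
Sum over $\theta$ and $j$. Interpolation between $q=2$ and $q=\infty$ gives $\sum_j\|\Delta_jG\|_{L_q}^q\leq N\|G\|_{L_q}^q$. Bernstein's inequality and the restriction on $q$ give $2^{j(q-2)}\|\Delta_jv_0\|_{L_q}^q\leq N(2^j\|\Delta_jv_0\|_{L_2})^q$, and the sum of these terms is at most $N\|v_0\|_{W^1_2}^q$. \qed

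\begin{lemma}\label{weak}
Let $r>2$, $W\geq0$, $d\mu=W^2dxdt$, and $y=T_ty_0+\cG h$ with $y_0,h\geq0$. Then
$$
\mu(y\geq1/2)\leq N[W]_r^2\big(\|y_0\|_{L_1}+\|h\|_{L_1(S)}\big).
$$
\end{lemma}

Proof. We may assume that $W$ is bounded. Let $\Gamma\subset\{y\geq1/2\}$ be bounded. By \eqref{GK} and Lemma \ref{adams}(i),(ii) with $q=2$,
$$
\int_\Gamma\cG^*(W^2I_\Gamma)\,d\mu=\int_\Gamma\cG(W^2I_\Gamma)\,d\mu\leq A\mu(\Gamma),\qquad A=N[W]_r^2 .
$$
The set $Z=\{\cG^*(W^2I_\Gamma)\leq2A\}$ is closed, and $\mu(\Gamma\cap Z)\geq\mu(\Gamma)/2$. The function $\psi=\cG^*(W^2I_{\Gamma\cap Z})$ is continuous, vanishes at $t=1$ and at infinity, is at most $2A$ on $Z$, and solves the backward heat equation off $Z$. So $\psi\leq2A$ everywhere by the maximum principle. It remains to note that
$$
\mu(\Gamma)/4\leq\int_{\Gamma\cap Z}y\,d\mu=\int y_0\psi_0\,dx+\int_Sh\psi .\qquad\qed
$$

\section{Proof of Theorem \ref{thA}}\label{secA}

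We prove \eqref{unit} in the setting of Remark \ref{reduce}. By stopping we may assume that $J:=E\int_SV^2|u|^p<\infty$. Let $d\mu=(V^M)^2I_{t\leq\tau}\,dxdt$ and
$$
e=\big(|Du|^2+V^2u^2+|\sff|^2+|g|^2+|uf|\big)I_{t\leq\tau}.
$$
Take a smooth even $\phi$, nondecreasing on $[0,\infty)$, with $\phi=0$ on $[0,1]$ and $\phi=1$ on $[2,\infty)$. For $k>0$ put $\psi=\phi(u/k)$. By \eqref{chain} and the inequality $y\phi'(y)\geq0$, for $t\leq\tau$
$$
d\psi=(\gamma\Delta\psi+D_i\tilde F^i+\tilde h)\,dt+\tilde G\cdot dw,
$$
where
$$
|\tilde F|^2+|\tilde G|^2+\tilde h_+\leq Nk^{-2}eI_{k<|u|<2k}.
$$
Let $v$ be the function of Lemma \ref{major} built from $0,\tilde F,\tilde G$, and let $y=T_t\psi_0+\cG\tilde h_+$. For almost every $\omega$, up to time $\tau$, the function $\psi-v-y\in L_1+L_2$ is a subsolution of the heat equation with zero initial value. Hence $\psi\leq v+y$ and
$$
\mu(|u|>2k)\leq4\int_Sv^2\,d\mu+\mu(y\geq1/2).
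$$
Lemmas \ref{major} and \ref{adams}(i) with $q=2$, together with Lemma \ref{weak}, give
$$
E\mu(|u|>2k)\leq N\kappa^2E\Big(|\{|u_0|>k\}|+k^{-2}\int_SeI_{k<|u|<2k}\Big).
$$
Multiplying by $k^{p-1}$ and integrating over $k>0$, we find
$$
E\int_S|u|^p\,d\mu\leq N\kappa^2E\Big(\|u_0\|_{L_p}^p+\int_S|u|^{p-2}e\Big).
$$
Also $E\int_S\bar V^2|u|^p\leq\kappa^2\cE_p(u)$. By Young's inequality and Lemma \ref{energy},
$$
J\leq N\kappa^2(\cD_p+\cE_p(u)+J)\leq N\kappa^2(\cD_p+J).
$$
For small $\kappa$ this gives $J\leq\cD_p$, and Lemma \ref{energy} yields \eqref{unit}. \qed

\section{Proof of Theorem \ref{thB}}\label{secB}

We may assume $r\leq4$. Since $[\bar b]_2^2\leq\int_0^\tau\bar b_t^2\,dt$, Remark \ref{reduce} allows us, after renaming $\kappa$, to assume that
\begin{equation}\label{small}
[b]_2+[m]_r\leq\kappa\leq1 .
\end{equation}
We set the lower-order coefficients and the free terms equal to zero after $\tau$ and consider the equation on $[0,1]$. In this section $V$ stands for the larger function $|b|+m$, so $[V]_2\leq\kappa$. Define
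$$
\cN_p(u)=\sup_WE\int_SW^2|u|^p,
$$
where $W$ runs over all measurable functions on $\Omega\times S$ with $[W]_2\leq1$. The last term in Lemma \ref{energy} is at most $N\kappa^2\cN_p(u)$, so our task is to estimate $\cN_p(u)$.

We localize by means of
$$
\zeta(x)=\exp(-\varepsilon\sqrt{1+|x|^2}),\qquad\eta=D\log\zeta,\qquad|\eta|\leq\varepsilon\leq1 .
$$
If $u$ solves \eqref{eq}, then $\zeta u$ solves the equation with the same $a,\sigma$, with free terms $\zeta\sff$, $\zeta(f-\eta\cdot\sff)$, $\zeta g$, and with
$$
b-a^*\eta,\qquad\beta-a\eta,\qquad c-\eta\cdot(b+\beta-a\eta),\qquad\nu-\sigma^*\eta
$$
in place of $b,\beta,c,\nu$. Since $[\,|b|^{1/2}]_4\leq[b]_2^{1/2}$, these satisfy \eqref{small} with $N(\kappa+\varepsilon)$ in place of $\kappa$. Thus a statement already proved for small $\kappa$ applies to $\zeta u$, if we first fix a small $\varepsilon$ and then require $\kappa\leq\varepsilon$. We always do so, and then the constants $N$ do not depend on $\kappa$.

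\begin{remark}\label{bounded}
Suppose that $b,\beta,c,\nu$ are bounded. The following facts are standard, with constants depending on the bounds.

(a) For square integrable data there is a unique $L_2$-solution, and it depends continuously on the data \cite{KR}. By the above computation this remains true with the weights $\zeta^{\pm1}$.

(b) If $u_0\leq0$, $\sff=g=0$, and $f\leq0$ is locally integrable, then a solution in the class of (a) is nonpositive. This follows from \eqref{chain} with $\phi$ approximating $y_+^2$ and from Gronwall's inequality.

(c) Call the data \emph{simple} if they are bounded and vanish outside a fixed ball. For simple data satisfying Assumption \ref{as2} the solution has finite $p$-energy and $\cE_p(u)<\infty$. For $p\geq2$ use It\^o's formula with $\phi''=(|y|\wedge n)^{p-2}$ and Gronwall's inequality. For $p<2$ use (a) with the weight $\zeta^{-1}$ and the functions $\phi_n$ from Lemma \ref{energy}.
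\end{remark}

\begin{lemma}\label{meyers}
There is $q_0=q_0(d,\delta)\in(2,2+2/d]$ with the following property. Let $2<q<q_0\wedge r$, let $\kappa$ be small enough, depending on $d,\delta,q,r$, and let $|f|\leq W_0f_0$ with $[W_0]_2\leq1$. Then \eqref{eq} has a solution with
$$
\big\||Du|+(1+m)|u|\big\|^q_{\bL_q}+\cN_q(u)
\leq NE\|u_0\|^q_{W^1_2}+N\big\||\sff|+f_0+|g|\big\|^q_{\bL_q},
$$
provided the right side is finite.
\end{lemma}

Proof. For predictable $F,G$ let $v_0=0$ and
$$
dv=\gamma(\Delta v+D_iF^i)\,dt+\gamma^{1/2}G^k\,dw^k .
$$
Use the Euclidean norm for the pair $(F,G)$. By the energy identity the map $(F,G)\mapsto Dv$ has norm at most $1$ in $\bL_2$. It is bounded in $\bL_4$ by the $L_p$-theory of the stochastic heat equation \cite{Kr99}. By interpolation its norm in $\bL_q$ is at most $1+o(1)$ as $q\downarrow2$. Moreover,
$$
|(\gamma^{-1}a-1)\xi|^2+\gamma^{-1}|\sigma^*\xi|^2\leq(1-\delta/\gamma+(\gamma\delta)^{-2})|\xi|^2=(1-\delta^4/4)|\xi|^2 .
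$$
Choose $q_0$ so that, for $2\leq q\leq q_0$, the product of the above norm and $(1-\delta^4/4)^{1/2}$ is at most some $\theta<1$.

Consider the Banach space of predictable $u$ with finite norm
$$
\|u\|_*=\|Du\|_{\bL_q}+\kappa^{-1/2}\|(m+\kappa)u\|_{\bL_q}.
$$
Let $v=\Pi u$ solve, with $v_0=0$,
\begin{multline*}
dv=\big(\gamma\Delta v+\operatorname{div}((a-\gamma)Du+\beta u)+b\cdot Du+cu\big)\,dt\\
+(\sigma^*Du+\nu u)\cdot dw .
\end{multline*}
We have $|b\cdot Du+cu|\leq V(|Du|+m|u|)$ and $q'<2$. So Lemma \ref{adams}(ii) applies with exponent $2$ and gives
$$
\big\|K|b\cdot Du+cu|\big\|_{\bL_q}\leq N\kappa\|u\|_* .
$$
Together with \eqref{GK} and Lemma \ref{major} this yields
$$
\|Dv\|_{\bL_q}\leq(\theta+N\kappa^{1/2})\|u\|_*,\qquad|v|\leq\cR\Lambda,\qquad\|\Lambda\|_{\bL_q}\leq N\|u\|_* .
$$
By Lemma \ref{adams}(i), $\|(m+\kappa)v\|_{\bL_q}\leq N\kappa\|u\|_*$. Hence $\Pi$ is a contraction for a small $\kappa$, which we fix.

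Let $u^0$ solve the equation with leading part $\gamma\Delta$, with $\sigma$ and the lower-order coefficients equal to zero, and with the given data. The same estimates, and $\|DT_tu_0\|_{L_q}^q\leq Nt^{-d(q-2)/4}\|Du_0\|_{L_2}^q$, bound $\|u^0\|_*$ by the data and give a majorant $\cR\Lambda$ for $u^0$. The solution of $u=u^0+\Pi u$ solves \eqref{eq} and has such a majorant too. Lemma \ref{adams}(iii) now bounds $\cN_q(u)$. \qed

From now on we fix such a $q$, with $q\leq\bar q$, and with $q<p$ if $p>2$. The next two lemmas pass from initial values in $W^1_2$ to initial values in $L_p$. They use two forms of Carleson's embedding theorem (see \cite[Ch.~II]{St}). First,
\begin{equation}\label{car1}
\int_SW^2|T_t\psi|^s\leq N[W]_2^2\|\psi\|_{L_s}^s,\qquad1<s<\infty .
\end{equation}
Second, let $Q$ run over the dyadic cubes in $\bR^d$ of side at most $1$. If $\mu_Q\geq0$ and $\sum_{Q\subset Q_0}\mu_Q\leq A|Q_0|$ for every such cube $Q_0$, then for any $y_Q\geq0$
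\begin{equation}\label{car2}
\sum_Q\mu_Qy_Q\leq A\int\sup_{Q\ni x}y_Q\,dx .
\end{equation}

\begin{lemma}\label{maximal}
Let $1<p\leq2$, let the coefficients be bounded, let $\sfF=0$, and let $u_0\geq0$ be simple. Put
$$
u^*=\sup_{0<t\leq1}T_tu_t,\qquad e=|Du|+Vu,\qquad Z=\int_Su^{p-2}e^2 .
$$
Then $E\|u^*\|_{L_p}^p\leq NE\|u_0\|_{L_p}^p+NEZ$.
\end{lemma}

Proof. We have $u\geq0$, $|F|+|G|\leq Ne$, $|h|\leq Ve$, and
$$
T_tu_t=u_0+\int_0^t\big(D_iT_s(\gamma D_iu_s+F^i_s)+T_sh_s\big)\,ds+\int_0^tT_sG_s^k\,dw^k_s .
$$
Introduce the following functions of $(\omega,x)$:
$$
X=\Big(\int_0^1(T_se_s)^2ds\Big)^{1/2},\quad
Y=\sup_t\Big|\int_0^tT_sG^k_s\,dw_s^k\Big|,\quad
H=\int_0^1T_s|h_s|\,ds .
$$
Apply $T_t$ once more to the identity, and use $|DT_t\psi|\leq Nt^{-1/2}T_{2t}|\psi|$ and $\int_0^tT_se_s\,ds\leq t^{1/2}X$. This gives
$$
T_tu_t\leq NT_{2t}u_t\leq NT_{2t}(u_0+X+Y+H).
$$
By the maximal theorem in $x$ and the Burkholder--Davis--Gundy inequality,
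\begin{equation}\label{ustar}
E\|u^*\|_{L_p}^p\leq NE\big(\|u_0\|_{L_p}^p+\|X\|_{L_p}^p+\|H\|_{L_p}^p\big).
\end{equation}

For $\psi\geq0$, H\"older's inequality and \eqref{car1} give
\begin{align*}
\int H\psi\,dx&\leq\int_SVe\,T_s\psi
\leq Z^{1/2}\Big(\int_SV^2u^p\Big)^{\frac1p-\frac12}\Big(\int_SV^2(T_s\psi)^{p'}\Big)^{1/p'}\\
&\leq NZ^{1/p}\|\psi\|_{L_{p'}} .
\end{align*}
So $\|H\|_{L_p}^p\leq NZ$. Since $0\leq2-p\leq1$, the Cauchy--Schwarz and Jensen inequalities give $(T_se_s)^2\leq(u^*)^{2-p}T_s(u_s^{p-2}e_s^2)$. Therefore
$$
E\|X\|_{L_p}^p\leq\big(E\|u^*\|_{L_p}^p\big)^{1-p/2}(EZ)^{p/2}.
$$
Both sides of \eqref{ustar} are finite, because $E\|X/\zeta\|_{L_2}^2<\infty$ by Remark \ref{bounded}(a). Young's inequality finishes the proof. \qed

\begin{lemma}\label{low}
Let $1<p\leq2$, let the coefficients be bounded, $\sff=g=0$, and $\cD_2<\infty$. If $\kappa$ is small enough, then $\cN_p(u)\leq N\cD_p$.
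\end{lemma}

Proof. The contribution of $f$ to $u_t$ is $\int_0^tu^\theta_t\,d\theta$, where $u^\theta$ solves the homogeneous equation with the value $f_\theta$ at time $\theta$. By Jensen's inequality we may therefore assume $f=0$. By Remark \ref{bounded} and Fatou's lemma we may also assume that $u_0$ is nonnegative and simple.

\emph{Step 1: the induction.} We first treat $p=2$, with $p_1:=q$. For $p<2$ we put $p_1=2\wedge(p+2p/d)$ and assume that the lemma is known for $p_1$. Every $p>1$ is reached in finitely many steps. In both cases, nonnegative solutions $v$ of homogeneous equations with small $\kappa$ satisfy
\begin{equation}\label{hyp}
E\Big(\int_SW^2v^{p_1}\,\Big|\,\cF_0\Big)\leq N\|v_0^{p/2}\|_{W^1_2}^{2p_1/p}\qquad\text{if }[W]_2\leq1 .
\end{equation}
For $p=2$ this is Lemma \ref{meyers}. For $p<2$ it follows from the induction hypothesis and the embedding $W^1_2\subset L_{2p_1/p}$. The conditional form is obtained by multiplying $v$ by indicators of sets in $\cF_0$.

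\emph{Step 2: one cube.} Fix $W$ with $[W]_2\leq1$ and put $U=u^{p/2}$, $t_n=4^{-n}$, $n\geq0$. Choose nonrandom $s_n\in(t_{n+2},t_{n+1})$ such that
\begin{equation}\label{sn}
t_nE\|DU_{s_n}\|_{L_2}^2\leq NE\int_{t_{n+2}}^{t_{n+1}}\|DU_t\|^2_{L_2}\,dt .
\end{equation}
For a dyadic cube $Q$ with side $\ell=2^{-n}$ and center $x_Q$ put
$$
C_Q=(t_{n+1},t_n]\times Q,\qquad\zeta_Q(x)=\zeta((x-x_Q)/\ell),\qquad U_Q=\dashint_QU_{s_n}\,dx .
$$
Let $y$ and $z$ solve the homogeneous equation on $[s_n,t_n]$ with initial values $|U_{s_n}-U_Q|^{2/p}$ and $1$. By comparison,
\begin{equation}\label{split}
u^p\leq Ny^p+NU_Q^2z^p\leq Ny^p+NU_Q^2(1+|z-1|^q).
\end{equation}

Move $(s_n,x_Q)$ to the origin and dilate parabolically to make $\ell=1$. This does not increase the Morrey norms. Apply \eqref{hyp} to $\zeta y$. Poincar\'e's inequality on the balls $B_j(0)$, $j\geq d$, has constants growing polynomially in $j$. Summing these inequalities with the weights $e^{-\varepsilon pj}$, we get
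$$
\|\zeta^{p/2}(U_{s_n}-U_Q)\|^2_{W^1_2}\leq N\int\zeta^{1/2}|DU_{s_n}|^2\,dx .
$$
Also $\int_{C_Q}W^2\leq N$, so H\"older's inequality lowers the exponent $p_1$ to $p$. In the original variables the result is
\begin{equation}\label{y}
E\int_{C_Q}W^2y^p\leq N\ell^2E\int\zeta_Q^{1/2}|DU_{s_n}|^2\,dx .
\end{equation}

The function $z-1$ has zero initial value and free terms $(\sff,f,g)=(\beta,c,\nu)$. In the dilated variables apply Lemma \ref{meyers} to $U_Q^{2/q}\zeta(z-1)$, using $|c-\eta\cdot\beta|\leq(1+m)m$. In the original variables this gives
\begin{equation}\label{z}
E\,U_Q^2\int_{C_Q}W^2(1+|z-1|^q)\leq NE\,\mu_QU_Q^2,
\end{equation}
where
$$
\mu_Q=\int_{C_Q}W^2+\ell^{q-2}\int_{t_{n+2}}^{t_n}\!\int\zeta_Qm^q\,dxdt .
$$

\emph{Step 3: summation.} Let $Q_0$ have side $\ell_0$. The sets $C_Q$, $Q\subset Q_0$, are disjoint subsets of $(0,\ell_0^2]\times Q_0$. The sum of $\zeta_Q$ over the cubes $Q\subset Q_0$ of one size is at most $N\zeta_{Q_0}^{1/2}$, and the intervals $(t_{n+2},t_n)$ overlap at most twice. Since $2<q<r$, for every $\omega$
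$$
\sum_{Q\subset Q_0}\mu_Q\leq N\ell_0^d+N\ell_0^{q-2}\int_0^{\ell_0^2}\!\!\int\zeta_{Q_0}^{1/2}m^q\,dxdt\leq N|Q_0| .
$$
By Jensen's inequality, and because $s_n$ is comparable to $\ell^2$,
$$
U_Q^2\leq\Big(\dashint_Qu_{s_n}\,dx\Big)^p\leq N\inf_Q(u^*)^p .
$$
Hence $\sum_Q\mu_QU_Q^2\leq N\|u^*\|_{L_p}^p$ by \eqref{car2}. By \eqref{sn}, the sum over $Q$ of the right sides of \eqref{y} is at most $NE\int_S|DU|^2\leq NEZ$. Now \eqref{split}, \eqref{z}, and Lemmas \ref{maximal} and \ref{energy} give
$$
\cN_p(u)\leq N\cD_p+NEZ\leq N\cD_p+NE\int_SV^2u^p .
$$
The last term is finite, so $\cN_p(u)<\infty$. That term is also at most $N\kappa^2\cN_p(u)$, and it is absorbed for small $\kappa$. \qed

\begin{lemma}\label{all}
Let $1<p<\infty$, with $\sff=g=0$ if $p\leq2$. Let the coefficients be bounded and let $\zeta u_0,\zeta\sfF$ be square integrable in all their variables. If $\kappa$ is small enough, then the solution from Remark \ref{bounded}(a) satisfies \eqref{unit}, with $N$ independent of the bounds on $b,\beta,c,\nu$.
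\end{lemma}

Proof. By truncation and Fatou's lemma we may assume that the data are simple. For $p\leq2$ combine Lemmas \ref{energy} and \ref{low}.

Let $p>2$. Put $\chi(y)=|y|^p\wedge1$ and define $\phi$ by $\phi(0)=\phi'(0)=0$, $\phi''(y)=|y|^p\wedge|y|^{-2}$. Then
$$
\phi\leq N(|y|^{p+2}\wedge|y|),\qquad0\leq y\phi'+y^2\phi''\leq N\phi,\qquad|\phi'|+\phi''\leq N\chi .
$$
For $k>0$ let $\psi=\phi(u/k)$. Let $\vartheta$ be the value of the bounded function $y\phi'(y)/\phi(y)$ at $y=u/k$, with $0/0:=0$. By \eqref{chain} and \eqref{coer}, $\psi$ is a subsolution of the equation with lower-order coefficients $b,\vartheta\beta,Nm^2,\vartheta\nu$ and free terms
$$
k^{-1}\phi'(u/k)\,(\sff,f,g)+(0,\,Nk^{-2}\chi(u/k)\sfF^2,\,0).
$$
These coefficients satisfy \eqref{small} with $N\kappa$ in place of $\kappa$. By comparison $\psi\leq v^1+v^2+v^3$, where the $v^i$ solve that equation and account, respectively, for the initial value and for the two groups of free terms.

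Estimate $\cN_2(v^1)$ and $\cN_{q/2}(v^3)$ by Lemma \ref{low}, and $\cN_q(v^2)$ by Lemma \ref{meyers}. If $|u|>k$, one of the $v^i$ exceeds $\phi(1)/3$. So, for $[W]_2\leq1$, Chebyshev's inequality gives
$$
E\int_SW^2I_{|u|>k}\leq NE\int\phi^2(u_0/k)\,dx+Nk^{-q}E\int_S\chi(u/k)\sfF^q .
$$
Multiply by $k^{p-1}$ and integrate over $k>0$. The integrals converge because $2<q<p$, and we obtain
$$
\cN_p(u)\leq NE\|u_0\|_{L_p}^p+NE\int_S|u|^{p-q}\sfF^q\leq N\cD_p+N\cE_p(u).
$$
By Lemma \ref{energy}, $\cE_p(u)\leq N\cD_p+N\kappa^2\cE_p(u)$, which proves \eqref{unit} for small $\kappa$. \qed

\medskip
\textbf{Proof of Theorem \ref{thB}.} We have to prove \eqref{unit} under \eqref{small}. By localization we may assume that $\|u_0\|_{L_{\bar q}}$, the integral in \eqref{class}, and $\int_S\zeta^2\sfF^2$ are bounded on $\Omega$.

Multiply $b,\beta,c,\nu$ by $I_{V\leq n}$. Then $u$ solves the truncated equation with the additional free terms
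$$
I_{V>n}\,(\beta u,\ b\cdot Du+cu,\ \nu u).
$$
Apply Lemma \ref{meyers} to the equation multiplied by $\zeta$, with $W_0=(1+V)/2$. We get a solution $v^n$ of the truncated equation with these free terms only and with $v_0^n=0$, such that
$$
\|\zeta(|v^n|+|Dv^n|)\|_{\bL_q}\leq N\|\zeta(|Du|+m|u|)I_{V>n}\|_{\bL_q}\to0 .
$$
By uniqueness, $u-v^n$ coincides up to time $\tau$ with the solution from Remark \ref{bounded}(a) of the truncated equation with the original data. By Lemma \ref{all} it satisfies \eqref{unit} uniformly in $n$. Pass to a subsequence along which $v^n,Dv^n\to0$ a.e. and apply Fatou's lemma. This gives \eqref{unit} for $u$ with the essential supremum in $t$. The latter controls the supremum over $(0,\tau]$, since $u_t$ is continuous as a distribution. \qed

\section{Proof of Theorem \ref{thC}}\label{secC}

The sufficiency of \eqref{range} follows from Lemma \ref{all} and the inequality $[h]_r\leq\{h\}_r$. For necessity we give examples in which only one lower-order coefficient is nonzero, its norm is arbitrarily small, and $\cE_p(u)/\cD_p$ is arbitrarily large. Unless stated otherwise, $a$ is the unit matrix and $\sigma=0$.

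Write $x=(x',x'')\in\bR^2\times\bR^{d-2}$. If $h$ depends only on $(t,x')$, then $\{h\}_2\leq N\sup_t\|h_t\|_{L_2(\bR^2)}$. So Steps 1--3 work for both norms.

\emph{Step 1: $r_c\leq2$.} For any $\kappa>0$ the operator $\Delta+\kappa^2I_{|x'|<1}$ in $\bR^2$ has an eigenvalue $\lambda>0$ with an exponentially decreasing eigenfunction $\psi$; see \cite{Si}. Take $c=\kappa^2n^2I_{|x'|<1/n}$, so that $\{c^{1/2}\}_2\leq N\kappa$. The product of $e^{\lambda n^2t}\psi(nx')$ and a Gaussian solution of the heat equation in $x''$ is a solution. Let $n\to\infty$.

\emph{Step 2: $r_\beta\leq2$ or $r_\nu\leq2$.} For large $J$ put
$$
\alpha=\kappa J^{-1/2},\qquad s=\log(1/|x'|),\qquad\varphi=\alpha(s_+\wedge J).
$$
Then $\|D\varphi\|^2_{L_2(\bR^2)}=2\pi\kappa^2$. Let $\chi\in C_0^\infty(\bR^d)$ be independent of $x'$ for $|x'|\leq1$ and equal to $1$ near the origin. The function $\bar u=e^\varphi\chi$ is a stationary solution for $\beta=-D\varphi$ and $f=-e^\varphi\Delta\chi$. Since $e^\varphi\leq1\vee|x'|^{-\alpha}$, the quantity $\cD_p$ stays bounded as $J\to\infty$. On the other hand, $\bar u=e^{\kappa\sqrt J}$ for $|x'|\leq e^{-J}$ and small $|x''|$. Apply the elementary inequality
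\begin{equation}\label{log}
\dashint_{|x'|\leq e^{-J}}U^2\,dx'\leq NJ\|U\|^2_{W^1_2(\bR^2)}
\end{equation}
to $U=|\bar u|^{p/2}$ and integrate in $x''$. This gives $\cE_p(\bar u)\geq e^{p\kappa\sqrt J}/(NJ)\to\infty$.

For $\nu$, let $\tilde u_0=\bar u$ and, with summation over $k=1,2$,
$$
d\tilde u=(\Delta\tilde u-D_k(\tilde uD_k\varphi)+f)\,dt+\tilde uD_k\varphi\,dw^k .
$$
Then $E\tilde u=\bar u$, so $E|\tilde u|^p\geq|\bar u|^p$, and \eqref{log} gives the same lower bound for $\cE_p(\tilde u)$. Put $u_t(x)=\tilde u_t(x'+(w^1_t,w^2_t),x'')$. By the It\^o--Wentzell formula,
$$
du=(\Delta u+\tfrac12\Delta_{x'}u+f)\,dt+(D_ku+\nu^ku)\,dw^k,
$$
where $f$ and $\nu^k=D_k\varphi$ are evaluated at the shifted point. Assumption \ref{as1} holds with $\delta=1/2$, and the shift changes none of $\cE_p$, $\cD_p$, $\{\nu\}_2$.

\emph{Step 3: assertion (iii).} Keep $\alpha,s,\varphi$, and for $|x'|<1$ put
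$$
Y=\int_0^{s\wedge J}(e^{-\alpha y}-e^{-\alpha J})\,dy,\qquad\Psi=\tfrac12\alpha e^{-\alpha J}(J-s)_+^2 .
$$
Then $\Delta Y+D\varphi\cdot DY+\Delta\Psi=0$. Take $\chi\in C_0^\infty$ supported in $\{|x'|<1\}$, independent of $x'$ for $|x'|\leq1/2$, and equal to $1$ near the origin. Then $u=\chi Y$ is a stationary solution with $b=D\varphi$, $\sff=\chi D\Psi$, and
$$
f=-Y\Delta\chi-(2DY+YD\varphi+D\Psi)\cdot D\chi .
$$
Since $0\leq Y\leq s$, the $L_2$-norms of $u$ and $f$ stay bounded as $J\to\infty$. Also $\|\sff\|_{L_2}^2\leq N\alpha^2J^3e^{-2\alpha J}\to0$, whereas $\|Du\|^2_{L_2}\geq1/(N\alpha)\to\infty$.

\emph{Step 4: $r_b<2$ in (i).} Here $[t^{-1/2}]_{r_b}<\infty$. Fix $\kappa\leq1/2$ and a smooth $\theta$ with $0\leq\theta\leq1$, $\theta=1$ on $[0,1/2]$, and $\theta=0$ on $[1,\infty)$. For positive integers $k_j\geq2k_{j-1}$ and $x$ on the circle put
$$
\pi_j=\prod_{i\leq j}(1+\kappa\cos k_ix),\qquad\varrho_t=\prod_{j\leq n}(1+\kappa\theta(k_j^2t)\cos k_jx).
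$$
Each $\pi_{j-1}$ is a positive trigonometric polynomial. Hence we can choose the $k_j$ successively so large that:

(a) $\pi_{j-1}\cos k_jx$ has a periodic primitive $H_j$ with $|H_j|\leq2\pi_{j-1}/k_j$;

(b) the mean of $\pi_j^{p'}$ tends to infinity as $j\to\infty$.

\noindent
Indeed, the primitive with zero mean is $k_j^{-1}\pi_{j-1}\sin k_jx+O(k_j^{-2})$. As $k_j\to\infty$, the ratio of consecutive means in (b) tends to the mean of $(1+\kappa\cos x)^{p'}$, which exceeds $1$.

The functions $\theta'(k_j^2t)$ have disjoint supports. Therefore
$$
\bar b=\varrho^{-1}\Big(D\varrho+\kappa\sum_{j\leq n}k_j^2\theta'(k_j^2t)H_j\Big)
$$
satisfies $\partial_t\varrho+D^2\varrho-D(\bar b\varrho)=0$ and $|\bar b|\leq N\kappa t^{-1/2}$, with $N$ independent of $n$. For each $n$ the function $\bar b$ is smooth and bounded. Let $u$ be the periodic solution of $\partial_tu=D^2u+\bar bDu$ with $u_0=\pi_n^{p'-1}$. The mean of $u_t\varrho_t$ is constant, $\varrho_0=\pi_n$, and $\varrho_1=1$. In the normalized norms on the circle this gives
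$$
\|u_1\|_p\geq\|\pi_n\|_{p'}^{p'}=\|\pi_n\|_{p'}\|u_0\|_p .
$$
Now put $v_t(x)=u_t(x^1)\chi(x/R)$ with $0\neq\chi\in C_0^\infty(\bR^d)$. Then
\begin{equation}\label{bad}
\partial_tv=\Delta v+\bar bD_1v+f,\qquad\int_S|f|^p=O(R^{d-p}).
\end{equation}
Taking first $n$ and then $R$ large, we make $\|v_1\|^p_{L_p}/\cD_p$ as large as we wish.

\emph{Step 5: $r_b<2$ in (ii).} Fix $0<\delta<2/r_b-1$, and take $\bar b,v,f$ from \eqref{bad}. We reproduce the effect of $\bar b$ by a much smaller drift. For small $\varepsilon$ let
$$
X(y)=y\big((|y|\vee\varepsilon)\wedge1\big)^{\delta-1},\qquad y\in[-1,1]^2,
$$
and extend $X(y)-y$ periodically. Let $X'$ be the Jacobi matrix of $X$ and $J=\det X'$. The mean of $J$ is $1$. The matrix $A=J(X'^*X')^{-1}$ has eigenvalues in $[\delta,\delta^{-1}]$, and the change of variables formula gives
$$
\operatorname{div}\big(AD(\psi\circ X)\big)=J\,(\Delta\psi)\circ X .
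$$
Let $\Gamma$ be the periodic extension of $\{|y|<\varepsilon\}$. Its density is $\pi\varepsilon^2/4$, and $X'$ is $\varepsilon^{\delta-1}$ times the unit matrix on it. For $\rho>0$ let $a$ equal $A(x'/\rho)$ in the first two variables and the unit matrix in the others. Let $b=(b^1,0,\dots,0)$ with
$$
b^1=(4/\pi)\varepsilon^{-1-\delta}I_\Gamma(x'/\rho)\,\bar b .
$$
Considering separately balls of radius smaller and larger than $\rho$, we find
$$
\{b\}_{r_b}\leq N\varepsilon^{-1-\delta}(\rho+\varepsilon^{2/r_b})\sup|\bar b| .
$$
Given $\kappa>0$, fix $\varepsilon$ so that this is less than $\kappa$ for all small $\rho$.

The functions $v^\rho_t(x)=v_t(\rho X(x'/\rho),x'')$ converge uniformly to $v$ as $\rho\to0$. They solve the equation with coefficients $a,b$ and the free term
$$
f^\rho=\partial_tv-J\Delta_{x'}v-\Delta_{x''}v-\frac{4}{\pi\varepsilon^2}I_\Gamma\bar bD_1v,
$$
where $J,I_\Gamma$ are taken at $x'/\rho$ and the derivatives of $v$ at $(\rho X(x'/\rho),x'')$. The $f^\rho$ are uniformly bounded, are supported in a fixed ball, and converge weakly to $f$ for each $t$. Hence $f^\rho\to f$ in $L_2((0,1),W_2^{-1})$.

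Let $u^\rho$ solve the same equation with the data $v_0,f$. Since $\sup|b|$ is bounded independently of $\rho$, the $L_2$-estimate gives $\|u_1^\rho-v_1^\rho\|_{L_2}\to0$. By Fatou's lemma $\liminf_{\rho\to0}\|u^\rho_1\|_{L_p}\geq\|v_1\|_{L_p}$. The ratio $\|v_1\|_{L_p}^p/\cD_p$ was arbitrarily large, so the quadruple is not good for this $\delta$. \qed

\end{document}
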